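\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amscd,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\BU}{BU(n)^{\wedge}_{p}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}
\title[The set {$[BG,BU(n)]$} and optimal rank bounds]{The Set $[BG,BU(n)]$ for a Finite Group $G$: Optimal Rank Bounds}
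\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, restriction to the Sylow subgroups gives a map $\psi_G:[BG,BU(n)]\to\prod_p\Char_n^G(G_p)$. Jackson proved that $\psi_G$ is surjective for groups of rank at most two, and bijective for groups of rank one and for rank two groups of odd order. We prove that $\psi_G$ is bijective for every solvable group, whatever its rank. We also prove that its component at an odd prime $p$ is bijective whenever the $p$-rank is at most three, and that this bound is optimal for every odd $p$. In general $\psi_G$ is neither injective nor surjective. It has an uncountable fibre for the rank two group $SL_2(7)\times SL_2(7)$, and it fails to be surjective for a group of rank three.

{\it 2020} MSC: 55R37, 55S35, 20C15, 20D15
\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to decide how far the complex vector bundles over the classifying space of a finite group $G$ are described by characters of its Sylow subgroups. We write $G_p$ for a Sylow $p$-subgroup of $G$ and $\rk_p(G)$ for the largest rank of an elementary abelian $p$-subgroup. The \emph{rank} of $G$ is the maximum of the numbers $\rk_p(G)$. A character of $G_p$ is \emph{stable} if it takes equal values on elements that are conjugate in $G$, and $\Char_n^G(G_p)$ is the set of stable characters of degree $n$. The symbol $\Z_p$ always denotes the $p$-adic integers.

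By a theorem of Dwyer and Zabrodsky \cite{dz}, the restriction of a map $BG\to\BU$ to $BG_p$ comes from a representation, which is unique up to isomorphism. Its character is stable, so we obtain a map
\[\phi_{G,p}:[BG,\BU]\longrightarrow\Char_n^G(G_p).\]
Since $[BG,BU(n)]\cong\prod_{p\mid|G|}[BG,\BU]$ (see \cite{jmo2}), the product of these maps is a map
\[\psi_G:[BG,BU(n)]\longrightarrow\prod_{p\mid|G|}\Char_n^G(G_p).\]
It is injective, or surjective, exactly when all the $\phi_{G,p}$ are. When $n$ is not specified, assertions about these maps are meant for all $n$.

Jackson \cite{j} proved that $\psi_G$ is surjective if $G$ has rank at most two. He proved that it is bijective if $G$ has rank one, or has rank two and odd order. Our first two theorems extend these results, and the other two mark the limits of any extension.

\begin{theorem}\label{thm:solv}
If $G$ is $p$-solvable, then $\phi_{G,p}$ is a bijection. Hence $\psi_G$ is a bijection for every solvable group, and in particular for every group of odd order.
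\end{theorem}

\begin{theorem}\label{thm:rank}
If $p$ is odd and $\rk_p(G)\le3$, then $\phi_{G,p}$ is a bijection. Suppose that $\rk_p(G)\le 3$ for all odd $p$ and that $\rk_2(G)\le2$. Then $\psi_G$ is a surjection, and it is a bijection if $G$ has no subgroup isomorphic to $Q_8\times Q_8$.
\end{theorem}

\begin{theorem}\label{thm:noninj}
Let $p$ be any prime and let $G=GL_3(p)\times GL_3(p)$, a group of $p$-rank four. For $n=(p-1)^4(p+1)^2$, the map $\phi_{G,p}$ has a fibre in bijection with $\Z_p$. For the rank two group $G=SL_2(7)\times SL_2(7)$ and $n=9$, the map $\psi_G$ has an uncountable fibre.
\end{theorem}

\begin{theorem}\label{thm:nonsurj}
For every prime $p$ there is a finite group $G$ with $\rk_p(G)\le3(p-1)$ such that $\phi_{G,p}$ is not surjective for $n=(p^2-1)^3$. There is a group $G$ of rank three such that $\psi_G$ is not surjective for $n=27$.
\end{theorem}

Combined with Jackson's theorems, these results give the following.

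\begin{corollary}
Let $r\geq 1$.
\begin{enumerate}
\item $\psi_G$ is injective for all groups of rank at most $r$ if and only if $r=1$.
\item $\psi_G$ is surjective for all groups of rank at most $r$ if and only if $r\le2$.
\item For $p$ odd, $\phi_{G,p}$ is bijective for all groups of $p$-rank at most $r$ if and only if $r\le3$.
\end{enumerate}
\end{corollary}

One threshold is not determined here. For a fixed odd prime $p$, the largest $p$-rank that guarantees surjectivity of $\phi_{G,p}$ is only shown to lie between $3$ and $3p-4$.

We use the obstruction theory of Wojtkowiak \cite{w} and of Jackowski, McClure and Oliver \cite{jmo1,jmo2}, together with Grodal's description of higher limits \cite{gr}, as Jackson does. The Grothendieck group of vector bundles over $BG$ was computed by Jackowski and Oliver \cite{jo}, and that of a $p$-local finite group by Cantarero, Castellana and Morales \cite{ccm}. Those computations show that the failures in Theorems \ref{thm:noninj} and \ref{thm:nonsurj} disappear after group completion.

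The surjectivity in Theorem \ref{thm:solv} can also be deduced from Isaacs' theory of partial characters, which Sambale \cite{sam} has applied to stable characters, so the new assertion there is injectivity. The surjectivity at the prime $2$ in Theorem \ref{thm:rank} is Jackson's. The idea of using a direct product to obtain non-uniqueness goes back to an example of Jackowski, McClure and Oliver \cite{jmo3} with source the connected group $SO(3)\times SO(3)$. For $p=2$, the obstruction in Theorem \ref{thm:nonsurj} is modelled on a known parity constraint: for a vector bundle over the $3$-torus that is equivariant under inversion, the product of the eigenvalues over the eight fixed points is $+1$ \cite{hpb,tzmv}.

\section{A homology decomposition and obstruction theory}\label{sec:obs}
Fix a prime $p$ and a character $V\in\Char_n^G(G_p)$. By stability, $V$ determines an isomorphism class of unitary representations $V_P$ of every $p$-subgroup $P$ of $G$, compatibly with restriction and conjugation. Let $\mathcal{O}_p(G)$ be the category of orbits $G/P$ with $P$ a $p$-subgroup. Let $Y_V(G/P)$ be the component of $\map(EG\times_GG/P,\BU)$ that corresponds to $V_P$. The homotopy colimit of the spaces $EG\times_GG/P$ maps to $BG$ by a mod $p$ homology equivalence \cite{jmo1}, and so
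\[\phi_{G,p}^{-1}(V)=\pi_0\holim_{\mathcal{O}_p(G)}Y_V.\]

Let $m_\chi$ be the multiplicity of $\chi\in\Irr(P)$ in $V_P$, and let $\Aut(V_P)=\prod_\chi U(m_\chi)$ be the group of unitary automorphisms of $V_P$. By \cite{dz}, the natural map $B\Aut(V_P)^\wedge_p\to Y_V(G/P)$ is an equivalence. Thus $Y_V(G/P)$ is simply connected, and for $j\ge2$ we have contravariant functors
\[\D_j^V(G/P)=\pi_jY_V(G/P)=\bigoplus_{\chi\in\Irr(P)}\pi_{j-1}U(m_\chi)\otimes\Z_p.\]
Morphisms act by conjugating and restricting automorphisms. No choices are involved, because the groups $\Aut(V_P)$ are connected. In particular, $N_G(P)$ acts by permuting the summands, and $C_G(P)$ acts trivially.

The functor $\D_2^V$ will be denoted by $R_V$, and we write $R_V(P)$ for its value on $G/P$. The generator of $\pi_1U(m_\chi)$ is the loop that rotates one copy of $\chi$. Therefore $R_V(P)$ is the $\Z_p$-span of the irreducible constituents of $V_P$, and the maps of $R_V$ are conjugation and restriction of characters.

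\begin{proposition}\label{prop:fibre}
Suppose that $\lim^i\D_j^V=0$ for all $i\ge3$ and $j\ge2$. Then $\phi_{G,p}^{-1}(V)$ is in bijection with $\lim^2R_V$. In particular, it is not empty.
\end{proposition}

\begin{proof}
This is the standard obstruction theory for homotopy limits \cite{bk,w}. Let $H_j$ be the homotopy limit of the $j$th Postnikov section of $Y_V$. The obstruction to $H_2$ being nonempty lies in $\lim^3R_V=0$, and then $\pi_0H_2\cong\lim^2R_V$. For $j\ge3$, the obstruction to lifting a point of $H_{j-1}$ to $H_j$ lies in $\lim^{j+1}\D_j^V=0$. The fibres of $H_j\to H_{j-1}$ have $\pi_k\cong\lim^{j-k}\D_j^V$, so they are $(j-3)$-connected. Hence $\pi_0\holim Y_V\cong\pi_0H_2$.
\end{proof}

\begin{lemma}\label{lem:inf}
Let $G=\tilde G/Z$, where $Z$ is a normal $p$-subgroup of $\tilde G$, and let $\tilde V$ be the inflation of a stable character $V$. Then $\tilde V$ is stable, and inflation is a bijection $\phi_{G,p}^{-1}(V)\to\phi_{\tilde G,p}^{-1}(\tilde V)$.
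\end{lemma}

\begin{proof}
Stability is clear. The space $\map(B\tilde G,\BU)$ is the space of homotopy fixed points of $G$ on $\map(E\tilde G/Z,\BU)$. By \cite{dz}, the inclusion of the constant maps is an equivalence from $\BU$ onto the null component of the latter space. So inflation identifies $[BG,\BU]$ with the set of classes that are null on $BZ$. This set contains $\phi_{\tilde G,p}^{-1}(\tilde V)$, and the identification is compatible with characters.
\end{proof}

We also need the primary obstruction to a homotopy. Let $X$ be a $G$-CW complex and $F$ a contravariant functor on orbits. The Bredon cochain complex $C^*_G(X;F)$ consists of the equivariant functions that assign to each cell $c$ an element of $F(G/G_c)$.

Suppose that $f,f':BG\to\BU$ have characters $V,V'$, and that each isotropy group of $X$ is a $p$-group $P$ with $V_P\cong V'_P$. Since the spaces $Y_V(G/P)$ are simply connected, the pullbacks of $f$ and $f'$ to $X_{hG}$ are homotopic over the $1$-skeleton of $X$. The obstruction on the $2$-cells is a \emph{difference class}
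\begin{equation}\label{eq:delta}
\delta(X)\in H^2_G(X;R_V).
\end{equation}
It is natural in $X$ and depends only on the homotopy classes of the two pullbacks.

\section{Vanishing obstruction groups}
We shall compute higher limits in two ways. The first uses Bredon cohomology.

\begin{definition}
A \emph{model} for $G$ is a $G$-CW complex $X$ whose isotropy groups are $p$-groups and such that $X^P$ is $\Z_{(p)}$-acyclic for every $p$-subgroup $P$.
\end{definition}

The cellular chains of the fixed point sets of a model form a projective resolution of the constant functor $\Z_{(p)}$. Hence $\lim^*F=H^*_G(X;F)$ for every functor $F$ to $\Z_p$-modules. The nerve of the category of pointed orbits in $\mathcal{O}_p(G)$ is a model with finitely many cells in each dimension.

The second way uses subgroup complexes.

\begin{definition}[see \cite{gr}]
For a $p$-subgroup $P$, put $\Gamma_P=N_G(P)/PC_G(P)$. The subgroup $P$ is \emph{principal $p$-radical} if $Z(P)$ is a Sylow $p$-subgroup of $C_G(P)$ and $O_p(\Gamma_P)=1$.
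\end{definition}

For a finite group $\Gamma$, let $\mathcal S_p(\Gamma)$ be the order complex of its nontrivial $p$-subgroups. For a $\Z_p\Gamma$-module $M$, put
\[\Lambda^i(\Gamma;M)=H^{i-1}\Hom_\Gamma\bigl(\tilde C_*(\mathcal S_p(\Gamma)),M\bigr).\]

\begin{theorem}[Grodal {\cite[Theorems 1.2 and 1.3]{gr}}]\label{thm:grodal}
Let $F$ be a contravariant functor from $\mathcal O_p(G)$ to $\Z_p$-modules such that $C_G(P)$ acts trivially on $F(G/P)$ for all $P$. Let $\mathcal C$ be the poset of principal $p$-radical subgroups.
\begin{enumerate}
\item The groups $\lim^*F$ are the cohomology of the complex whose $k$th term is
\[\prod F(G/P_0)^{N_G(P_0)\cap\dots\cap N_G(P_k)},\]
with the simplicial differential. The product is over the conjugacy classes of chains $P_0<\dots<P_k$ in $\mathcal C$.
\item If $\Lambda^i(\Gamma_P;F(G/P))=0$ for all $P\in\mathcal C$, then $\lim^iF=0$.
\end{enumerate}
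\end{theorem}

The complex $\mathcal S_p(\Gamma)$ is equivariantly homotopy equivalent to its subcomplex of elementary abelian subgroups. Therefore
\begin{equation}\label{eq:rank}
\Lambda^i(\Gamma;M)=0\quad\text{for }i>\rk_p(\Gamma).
\end{equation}
We need one case that this bound does not cover.

\begin{lemma}\label{lem:sl3}
If $P\cong(\Z/p)^3$ and $SL_3(p)\le\Gamma_P\le GL_3(p)$, then $\Lambda^*(\Gamma_P;\D^V_j(G/P))=0$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_P$. The module $\D_j^V(G/P)$ is a sum of modules $\map(\Gamma/H,A)$, where $A$ is a $\Z_p$-module and $H$ is the stabilizer of a character of $P$. For such a module, $\Lambda^i$ is $\tilde H^{i-1}(\Delta/H;A)$. Here $\Delta$ is the incidence graph of the projective plane of $P$, which is $\Gamma$-homotopy equivalent to $\mathcal S_p(\Gamma)$.

For the trivial character, $\Delta/H$ is a single edge. For a nontrivial character, $H$ fixes a line of the plane and contains the special affine group of its complement. It therefore has two orbits on points, two on lines and three on flags. In both cases $\Delta/H$ is a tree.
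\end{proof}

\section{Solvable groups}
Theorem \ref{thm:solv} follows from Proposition \ref{prop:fibre} and the next result. The assertion about groups of odd order uses the Feit--Thompson theorem.

\begin{proposition}
If $G$ is $p$-solvable and $V$ is stable, then $\lim^i\D_j^V=0$ for all $i\ge1$ and $j\ge2$.
\end{proposition}

\begin{proof}
We use induction on the pair $(|G:Z(G)|,|G|)$, ordered lexicographically. If $G$ is a $p$-group, then a point is a model and the result is clear. Assume that $G$ is not a $p$-group.

\smallskip\noindent
Case I: $N=O_{p'}(G)\neq1$. Identify $G_p$ with a Sylow subgroup of $G/N$. Elements of $G_p$ that are conjugate in $G/N$ are conjugate in $G$, so $V$ is stable for $G/N$.

Let $X$ be a model for $G$. Then $N$ acts freely on $X$, and coprime action gives $(X/N)^{PN/N}=X^P/C_N(P)$ for each $p$-subgroup $P$. This space is $\Z_{(p)}$-acyclic by transfer, so $X/N$ is a model for $G/N$. The isotropy groups of $X$ map isomorphically to those of $X/N$, so
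\[C^*_G(X;\D_j^V)=C^*_{G/N}(X/N;\D_j^V).\]
The inductive hypothesis applies to $G/N$.

\smallskip\noindent
Case II: $O_{p'}(G)=1$. Let $Q=O_p(G)$. Since $G$ is $p$-solvable, $C_G(Q)\le Q$. Since $G\neq Q$, it follows that $Z(G)$ is a proper subgroup of $Q$. Let $X$ be a model for $G/Q$. It is also a model for $G$ and for every subgroup containing $Q$, and all of its isotropy groups contain $Q$.

For $\theta\in\Irr(Q)$, let $G_\theta$ be the stabilizer of $\theta$. For a $p$-subgroup $P\ge Q$, let $V_P[\theta]$ be the $\theta$-isotypic summand of $V_P$, regarded as a representation of $P\cap G_\theta$. The representations $V_P[\theta]$ with $Q\le P\le G_\theta$ are compatible under restriction and under conjugation in $G_\theta$. They therefore come from a stable character $V[\theta]$ for $G_\theta$.

By Clifford theory, restriction of automorphisms is an isomorphism
\[\Aut(V_P)\cong\prod_{\theta\in\Irr(Q)/P}\Aut(V_P[\theta]),\]
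and it is compatible with conjugation and with passage to subgroups containing $Q$. So a cochain in $C^*_G(X;\D^V_j)$ is the same as a $G$-equivariant function that assigns to each pair $(c,\theta)$, with $c$ a cell, an element of $\pi_{j-1}\Aut(V_{G_c}[\theta])\otimes\Z_p$. This gives
\begin{equation}\label{eq:clifford}
C^*_G(X;\D_j^V)\cong\prod_{\theta\in\Irr(Q)/G}C^*_{G_\theta}(X;\D_j^{V[\theta]}).
\end{equation}

Fix $\theta$. The obstruction to extending $\theta$ to $G_\theta$ is a class in $H^2(G_\theta/Q;\mathbb C^\times)$; see \cite[Chapter 11]{is}. Taking determinants shows that this class is annihilated by $\theta(1)|Q|$. It is therefore represented by a cocycle with values in a cyclic $p$-group $A$ of roots of unity. The cocycle defines a central extension $\tilde G$ of $G_\theta$ by $A$, which contains $Q$ as a normal subgroup, and $\theta$ extends to a representation $\Theta$ of $\tilde G$.

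Put $H=\tilde G/Q$. This is a central extension of $G_\theta/Q$ by $A$, so $H$ is $p$-solvable and $X$ is a model for $H$. For a $p$-subgroup $P$ with $Q\le P\le G_\theta$ and preimage $\tilde P\le\tilde G$, put
\[W_{\tilde P/Q}=\Hom_Q(\Theta,V_P).\]
Because $\Theta$ is a representation of all of $\tilde G$, these representations are compatible under restriction and under conjugation in $H$. They come from a stable character $W$ for $H$.

We have $V_P[\theta]\cong\Theta\otimes W_{\tilde P/Q}$. By Schur's lemma, tensoring with the identity of $\Theta$ is an isomorphism $\Aut(W_{\tilde P/Q})\to\Aut(V_P[\theta])$, again compatible with restriction and conjugation. The factor of \eqref{eq:clifford} indexed by $\theta$ is therefore $C^*_H(X;\D_j^W)$. Since
\[|H:Z(H)|\le|G:Q|<|G:Z(G)|,\]
its cohomology vanishes in positive degrees by induction.
\end{proof}

\section{Groups of small rank}
Let $P$ be a principal $p$-radical subgroup of $G$. Then $C_G(P)=Z(P)\times O$, where $O$ has order prime to $p$. The group $L=N_G(P)/O$ satisfies
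\begin{equation}\label{eq:L}
C_L(P)\le P=O_p(L),\qquad L/P=\Gamma_P,
\end{equation}
and its $p$-subgroups are isomorphic to subgroups of $G$. We will determine when $|\Gamma_P|$ can be divisible by $p^2$. First we record a fact about linear groups.

\begin{lemma}\label{lem:linear}
Let $p$ be odd, and let $H$ be a group with $O_p(H)=1$ whose order is divisible by $p^2$.
\begin{enumerate}
\item If $H\le SL_3(p)$, then $H=SL_3(p)$.
\item If $H\le Sp_4(p)$, then $H$ contains $-1$, and $H$ contains a subgroup isomorphic to $(\Z/p)^2$ that fixes a Lagrangian subspace pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximal subgroups of $SL_3(p)$ of order divisible by $p^2$ are parabolic. Those of $Sp_4(p)$ are the parabolic subgroups, $Sp_2(p)\wr\Z/2$ and $Sp_2(p^2).2$ \cite[Tables 8.3, 8.4, 8.12, 8.13]{bhr}. If $H$ lay in a proper parabolic subgroup, it would embed in a Levi factor, whose order is not divisible by $p^2$. This proves (1).

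In (2), a proper subgroup $H$ must contain a Sylow $p$-subgroup of $Sp_2(p)\times Sp_2(p)$ or of $Sp_2(p^2)$. Any two distinct Sylow $p$-subgroups generate $Sp_2(p^k)$, and $O_p(H)=1$. It follows that $H$ contains $Sp_2(p)\times Sp_2(p)$ or $Sp_2(p^2)$. Both groups have the stated properties, and hence so does $Sp_4(p)$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $p$ be odd, let $L$ satisfy $C_L(P)\le P=O_p(L)$, and put $\Gamma=L/P$. Suppose that $\rk_p(L)\le3$ and that $p^2$ divides $|\Gamma|$. Then $P\cong(\Z/p)^3$ and $SL_3(p)\le\Gamma\le GL_3(p)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.3.13]{go}, $P$ has a characteristic subgroup $D$ of exponent $p$ and class at most two on which every nontrivial $p'$-automorphism of $P$ acts nontrivially. The centralizer in $L$ of all the $L$-chief factors in $D$ is then a normal $p$-subgroup. It contains $O_p(L)$, so it equals $P$. Thus $\Gamma$ acts faithfully on the sum of these chief factors. As $p^2$ does not divide $|GL_2(p)|$, the following situation is impossible:
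\begin{itemize}
\item[($*$)] all the chief factors in $D$ have order $p$, except for at most one of order $p^2$.
\end{itemize}

Let $Z=Z(D)$ have rank $c\le3$, let $W=D/Z$, and let $b:\bigwedge^2W\to Z$ be the commutator map. A subspace of $W$ on which $b$ vanishes has elementary abelian preimage, so its dimension is at most $3-c$.

Suppose that $c=2$. For $0\ne w\in W$, the kernel of $b(w,-)$ is $\langle w\rangle$, so $\dim W\le3$. If $\dim W=3$, then $b$ has a nonzero kernel and every element of $\bigwedge^2W$ is decomposable, which gives a plane on which $b$ vanishes. So either $W=0$, or $\dim W=2$ and $|[D,D]|=p$. Both possibilities lead to ($*$).

If $c=3$, then $D=Z$. If $c=1$, then $W$ is a symplectic space of dimension at most four. Excluding ($*$) leaves two cases.

\smallskip\noindent
Case I: $D$ is extraspecial of order $p^5$. We derive a contradiction. Let $\bar L\le GSp_4(p)$ be the image of $L$ acting on $W$. The kernel of this action also centralizes $Z$, so it lies in $P$, and $\Gamma=\bar L/O_p(\bar L)$.

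If $O_p(\bar L)\ne1$, then $\bar L$ preserves the nonzero totally isotropic subspace $C_W(O_p(\bar L))\cap[W,O_p(\bar L)]$. Then $\Gamma$ is a quotient of a subgroup of a proper Levi factor, and $p^2$ does not divide $|\Gamma|$. Hence $\Gamma=\bar L$. Lemma \ref{lem:linear}, applied to $\Gamma\cap Sp_4(p)$, shows that $\Gamma$ contains $-1$ and a subgroup $U\cong(\Z/p)^2$ fixing a Lagrangian subspace $W_0$ pointwise.

Let $t\in L$ be an involution that maps to $-1$. Then $C_D(t)=Z$, and each coset of $Z$ in $D$ contains exactly one element inverted by $t$. By the Frattini argument, $C_L(t)$ maps onto $\Gamma$. The preimage of $U$ in $C_L(t)$ is a noncyclic $p$-group. As $p$ is odd, it contains an element $u\notin Z$ of order $p$.

The element $u$ centralizes $Z$ and $W_0$, and it permutes the elements of $D$ inverted by $t$. It therefore centralizes the preimage $D_0\cong(\Z/p)^3$ of $W_0$. Also $u\notin D_0$, because $C_D(t)=Z$. So $\langle u,D_0\rangle$ is elementary abelian of rank four, a contradiction.

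\smallskip\noindent
Case II: $D$ is a chief factor of order $p^3$. Here $D\le Z(P)$ and $\Gamma\le GL_3(p)$. By Lemma \ref{lem:linear}, $\Gamma$ contains $SL_3(p)$. We must show that $P=D$.

By the rank hypothesis, $D$ contains every element of order $p$ in $P$. Thompson's theorem \cite[III.12.2]{hu} says that, for odd $p$, a $p$-group whose elements of order $p$ are all central needs no more generators than its center. So $P$ is generated by three elements.

Suppose that $P\ne D$, and choose a chief factor $A/D$ of $L$ with $A\le P$. Then $A$ has class at most two, and $a\mapsto a^p$ is a homomorphism $A\to D$ with kernel $D$. It induces an isomorphism of $\Gamma$-modules $A/D\cong D$. The commutator map $\bigwedge^2(A/D)\to D$ is zero, since $\bigwedge^2D\cong D^*$ is not isomorphic to $D$ as an $SL_3(p)$-module. Hence $A\cong(\Z/p^2)^3$.

The image $\bar P$ of $P$ in $\Aut(A)=GL_3(\Z/p^2)$ lies in the kernel $M_3(\F_p)$ of reduction modulo $p$. It is an $SL_3(p)$-submodule of dimension at most three. The only nontrivial composition factor of $M_3(\F_p)$ has dimension seven or eight, and $SL_3(p)$ is perfect, so $\bar P$ consists of scalars. The image of $L$ thus contains a subgroup $H$ that is a central extension of $SL_3(p)$ by the scalar group $\bar P$.

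No such subgroup exists (compare \cite{sah}), as we now check. Lift the diagonal four-group of $SL_3(p)$ to $H$, and choose a basis $v_1,v_2,v_3$ of $A$ in which the lift is generated by $s=\diag(-1,-1,1)$ and $s'=\diag(-1,1,-1)$. Let $x,y\in H$ lift the elementary matrices $1+e_{12}$ and $1+e_{13}$.

Since $\bar P$ is central of odd order, $x$ commutes with $s$ and $y$ commutes with $s'$. The commutator $[x,y]$ is central. It is also inverted by $s$, because $s$ inverts $y$ modulo $\bar P$. Hence $[x,y]=1$.

Multiply $x$ by a scalar congruent to $1$ modulo $p$ so that $xv_3=v_3$. The matrix $x^p$ remains scalar. Now $x$ fixes $yv_3=y_{13}v_1+y_{33}v_3$, and $y_{13}$ is a unit, so $xv_1=v_1$. Finally, $xv_2=av_1+dv_2$ with $a\equiv d\equiv1\pmod p$. This gives
\[x^pv_2=a(1+d+\dots+d^{p-1})v_1+d^pv_2=pv_1+v_2,\]
so $x^p$ is not scalar. This contradiction shows that $P=D$.
\end{proof}

\begin{proposition}\label{prop:odd}
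If $p$ is odd and $\rk_p(G)\le3$, then $\phi_{G,p}$ is a bijection.
\end{proposition}

\begin{proof}
Let $P$ be principal $p$-radical. By \eqref{eq:L} and Lemma \ref{lem:three}, either $\rk_p(\Gamma_P)\le1$ or Lemma \ref{lem:sl3} applies. In either case $\Lambda^i(\Gamma_P;\D_j^V(G/P))=0$ for $i\ge2$. Theorem \ref{thm:grodal} gives $\lim^i\D_j^V=0$ for $i\ge2$, and Proposition \ref{prop:fibre} completes the proof.
\end{proof}

\begin{proposition}\label{prop:two}
If $\rk_2(G)\le2$, then $\phi_{G,2}^{-1}(V)$ is in bijection with $\lim^2R_V$ for every stable $V$. This group is zero if $G$ has no subgroup isomorphic to $Q_8\times Q_8$.
\end{proposition}

\begin{proof}
Let $P$ be principal $2$-radical. Jackson shows in \cite[Section 7]{j} that $\rk_2(\Gamma_P)\le2$, and that equality requires $P$ to be $Q_8\times Q_8$ or the central product $Q_8*D_8$. The first assertion follows from \eqref{eq:rank}, Theorem \ref{thm:grodal} and Proposition \ref{prop:fibre}. For the second, it suffices to find $Q_8\times Q_8$ in $L$ when $P\cong Q_8*D_8$ and $\rk_2(\Gamma_P)=2$.

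In this case $\Out(P)\cong S_5$. Since $O_2(\Gamma_P)=1$, the group $\Gamma_P$ contains $A_5$. So $L$ contains an extension $L_0$ of $A_5$ by $P$ with this outer action. There are only two such extensions, because $H^2(A_5;Z(P))\cong\Z/2$.

The module $P/Z(P)$ is projective over $\F_2A_5$, so $A_5$ lifts to $\Aut(P)$ and one of the two extensions is a semidirect product. That one contains $Z(P)\times A_5$, which has $2$-rank three. The subgroup $2^{1+4}_-.A_5$ of $Sp_4(3)$ has $2$-rank two, so it is the other extension, and it is isomorphic to $L_0$. It has odd index in $Sp_4(3)$, and so it contains a conjugate of $Q_8\times Q_8\le Sp_2(3)\times Sp_2(3)$.
\end{proof}

Propositions \ref{prop:odd} and \ref{prop:two} prove Theorem \ref{thm:rank}. They also describe the source of $\psi_G$ for all the groups in that theorem: it is a disjoint union, over the families of stable characters, of the groups $\lim^2R_V$ taken at the prime $2$.

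\section{Counterexamples, part I}
In this section we prove Theorem \ref{thm:noninj}. Let $K=GL_3(p)$, let $U$ be the subgroup of upper unitriangular matrices, and let $N=N_K(U)$. Let $E_1,E_2\le U$ be the unipotent radicals of the two maximal parabolic subgroups containing $N$. By the Borel--Tits theorem, the principal $p$-radical subgroups of $K$ are the conjugates of $U$, $E_1$ and $E_2$.

Let $\lambda$ be the sum of the $(p-1)^2$ linear characters of $U$ that are nontrivial on both simple root subgroups. Let $\mu$ be the sum of the $p-1$ nonlinear irreducible characters of $U$. Put
\[W=\lambda+(p-1)\mu,\]
a character of degree $(p-1)^2(p+1)$.

Let $\alpha_i$ be the sum of the nontrivial characters of $E_i$ that are trivial on $Z(U)$. Let $\beta_i$ be the sum of the characters of $E_i$ that are nontrivial on $Z(U)$. Then
\[\lambda|_{E_i}=(p-1)\alpha_i,\qquad\mu|_{E_i}=\beta_i.\]
So $W$ takes the value $1-p$ on the nontrivial elements of $E_1\cup E_2$, which are the transvections in $U$. On the elements outside $E_1\cup E_2$ it takes the value $1$. Hence $W$ is stable.

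\begin{lemma}\label{lem:gl3}
We have $\lim^1R_W\cong\Z_p$, and $\lim^iR_W=0$ for $i\ge2$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:grodal}(1), the higher limits are the cohomology of the two-term complex
\[R_W(U)^N\oplus\bigoplus_{i=1}^2R_W(E_i)^{N_K(E_i)}\longrightarrow\bigoplus_{i=1}^2R_W(E_i)^N.\]
The source has basis $\lambda$, $\mu$, $\alpha_1+\beta_1$, $\alpha_2+\beta_2$, and the target has basis $\alpha_1,\beta_1,\alpha_2,\beta_2$. The image is spanned by
\[(p-1)(\alpha_1+\alpha_2),\quad\beta_1+\beta_2,\quad\alpha_1+\beta_1,\quad\alpha_2+\beta_2.\]
The first of these elements lies in the span of the other three, and the cokernel is $\Z_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noninj}]
Let $G=K\times K$, and let $V=W\boxtimes W$ be the external product. The principal $p$-radical subgroups of $G$ are the products of those of $K$, so their poset has dimension two. By Theorem \ref{thm:grodal}(1), the hypothesis of Proposition \ref{prop:fibre} holds.

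Let $X$ be a model for $K$ with finitely many cells in each dimension. Then $X\times X$ is a model for $G$. Its isotropy groups are products $P_1\times P_2$, and
\[R_V(P_1\times P_2)=R_W(P_1)\otimes_{\Z_p}R_W(P_2).\]
So $C^*_G(X\times X;R_V)$ is the tensor square of the complex $C^*_K(X;R_W)$ of free $\Z_p$-modules. The K\"unneth formula and Lemma \ref{lem:gl3} give $\lim^2R_V\cong\Z_p$. Thus $\phi_{G,p}^{-1}(V)$ is in bijection with $\Z_p$.

For $p=2$ we have $n=9$ and $K\cong PSL_2(7)$. Lemma \ref{lem:inf} carries the uncountable fibre over to $SL_2(7)\times SL_2(7)$. The Sylow subgroups of $SL_2(7)$ are cyclic or generalized quaternion, so this product has rank two.
\end{proof}

\section{Counterexamples, part II}
It remains to prove Theorem \ref{thm:nonsurj}. We shall construct two stable characters that cannot both be realized.

Choose a prime $q\equiv1\pmod{p^3}$, taking $q=17$ if $p=2$. Put
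\[\hat K=PGL_p(q),\qquad K=PSL_p(q),\qquad C=\hat K/K.\]
The determinant identifies $C$ with $\F_q^\times/(\F_q^\times)^p$, which is cyclic of order $p$. Note that $-1$ is a $p$th power in $\F_q$.

Let $\hat T$ be the Sylow $p$-subgroup of the diagonal torus of $\hat K$, and let $\sigma\in K$ be the class of the cyclic permutation matrix. Then $\hat S=\hat T\rtimes\langle\sigma\rangle$ is a Sylow $p$-subgroup of $\hat K$. Put $T=\hat T\cap K$ and $S_K=\hat S\cap K=T\rtimes\langle\sigma\rangle$.

Identify the roots of unity of $p$-power order in $\F_q$ with complex roots of unity. This embeds $\hat S$ in $PU(p)$. Let $\ad$ be the character of $\hat S$ acting by conjugation on the complex matrices of trace zero. It is the restriction of the Brauer character of $\hat K$ on $\mathfrak{sl}_p(\F_q)$, so it is stable for $\hat K$. We have
\[\ad=\ft+\mathfrak r_1+\dots+\mathfrak r_{p-1}.\]
Here $\ft$ is afforded by the diagonal matrices and is the sum of the nontrivial characters of $\hat S/\hat T$. The character $\mathfrak r_k$ is afforded by the span of the matrices $e_{i,i+k}$ with $i\in\Z/p$.

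\begin{lemma}\label{lem:ad}
\leavevmode
\begin{enumerate}
\item The restriction of $\ad$ to $S_K$ is multiplicity free, and each of its irreducible constituents is the restriction of a constituent of $\ad$.
\item The character $\ft$ takes equal values on elements of $\hat S\setminus K$ that are conjugate in $\hat K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $T$ contains the classes of all diagonal matrices of determinant one whose entries are $p^3$th roots of unity. Suppose that two roots $t_i/t_j$ and $t_k/t_l$ agree on $T$. Their difference is a vector in $\Z^p$ with entries in $[-2,2]$ and sum zero, and its entries are all congruent modulo $p^3$. So it is zero. Thus distinct roots have distinct restrictions to $T$. Since $\sigma$ permutes the weights of $\mathfrak r_k$ transitively, the $\mathfrak r_k$ are irreducible and pairwise distinct on $S_K$. The constituents of $\ft$ are linear and remain distinct on $S_K$. This proves (1).

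The character $\ft$ equals $p-1$ on $\hat T$ and $-1$ elsewhere. An element of $\hat S\setminus(\hat T\cup K)$ is represented by a matrix with characteristic polynomial $x^p-a$, where $a$ is not a $p$th power. This matrix has no eigenvalue in $\F_q$, so the element is not conjugate into $\hat T$. This proves (2).
\end{proof}

Let $\zeta\in\F_q$ be a primitive $p$th root of unity. Let $z\in T$ be the class of $\diag(1,\zeta,\dots,\zeta^{p-1})$, and put $E=\langle z,\sigma\rangle\cong(\Z/p)^2$. The class $g$ of the Fourier matrix $(\zeta^{ij})$ normalizes $E$ and interchanges $\langle z\rangle$ and $\langle\sigma\rangle$. It lies in $K$: for $p$ odd because $g^4=1$, and for $p=2$ because the determinant $-2$ is a square modulo $17$.

Choose a character $\xi$ of $E$ with kernel $\langle z\rangle$, and let $\xi^g(e)=\xi(geg^{-1})$. Define a linear form $\epsilon:R_\ad(S_K)\to\Z_p$ by
\[\epsilon(u)=\langle u|_E,\xi\rangle-\langle u|_E,\xi^g\rangle.\]
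The restriction $\ft|_E$ is the sum of the nontrivial characters of $E/\langle z\rangle$, so
\begin{equation}\label{eq:eps}
\epsilon(\ft)=1.
\end{equation}

Let $\Xi$ be the $\hat K$-graph with vertex set $\hat K/\hat S$ and edge set $\hat K/E$, in which the edge $hE$ runs from $hg\hat S$ to $h\hat S$. The subgroup $K$ is transitive on the vertices, with stabilizer $S_K$. Put
\[\mathcal B=C^*_K(\Xi;R_\ad).\]
Conjugation by $\hat K$ makes $\mathcal B$ a complex of $\Z_pC$-modules. By Lemma \ref{lem:ad}(1), $C$ acts trivially on $\mathcal B^0=R_\ad(S_K)$.

Let $\mathcal A$ be the complex $\Z_p\to\map(C,\Z_p)$, concentrated in degrees $0$ and $1$, whose differential is the inclusion of the constant functions.

\begin{lemma}\label{lem:chain}
The form $\epsilon:\mathcal B^0\to\mathcal A^0$ extends to a map $\mathcal B\to\mathcal A$ of complexes of $\Z_pC$-modules.
\end{lemma}

\begin{proof}
Let $e_0$ be the edge given by the coset $E$. Send a cochain $w\in\mathcal B^1$ to the function
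\[hK\longmapsto\langle(h^{-1}w)(e_0),\xi\rangle.\]
This assignment is $C$-equivariant. Let $u\in\mathcal B^0=R_\ad(S_K)$. Since $g\in K$, the value of the cochain $u$ at the vertex $g\hat S$ is the conjugate ${}^gu$. Hence $(du)(e_0)=u|_E-({}^gu)|_E$, and $\langle(du)(e_0),\xi\rangle=\epsilon(u)$. As $du$ is $C$-invariant, it is sent to the constant function with value $\epsilon(u)$.
\end{proof}

Now define
\[G=\{(h_1,h_2,h_3)\in\hat K^3:\ h_1K=h_2K=h_3K\}.\]
Then $G/K^3=C$. The subgroup $S=G\cap\hat S^3$ is a Sylow $p$-subgroup of $G$. It contains $S_0=S_K^3$, and $S/S_0=C$. Choose a nontrivial character $\omega$ of $C$, and put
\[V=\ad^{\boxtimes3}|_S,\qquad V'=V+(\omega-1)\,\ft^{\boxtimes3}|_S.\]
Thus $V'$ is the character obtained from $V$ by twisting the summand $\ft^{\boxtimes3}$ by $\omega$. Both characters have degree $n=(p^2-1)^3$, and $V$ is stable.

The difference $V'-V$ vanishes on $S_0$. An element of $S\setminus S_0$ has all three coordinates in $\hat S\setminus K$. So Lemma \ref{lem:ad}(2) shows that $V'$ is stable as well.

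\begin{proposition}\label{prop:both}
The image of $\phi_{G,p}$ does not contain both $V$ and $V'$.
\end{proposition}

\begin{proof}
Suppose that $f$ and $f'$ realize $V$ and $V'$. Let $G$ act diagonally on $X=\Xi^3\times EC$. The isotropy groups of $X$ are the stabilizers in $K^3$ of the cells of $\Xi^3$. They are $p$-groups on which $V$ and $V'$ agree, so the difference class $\delta(X)$ of \eqref{eq:delta} is defined. Let $X_0=G/S\times EC$ be the subcomplex lying over the vertices of $\Xi^3$. We compute $\delta(X_0)$ in two ways.

The isotropy groups of $X$ are products, so $C^*_{K^3}(\Xi^3;R_V)=\mathcal B^{\otimes3}$, and
\[C^*_G(X;R_V)=\Hom_C(C_*(EC),\mathcal B^{\otimes3}).\]
Thus $H^2_G(X;R_V)$ is the hypercohomology group $\mathbb H^2(C;\mathcal B^{\otimes3})$. Restriction to $X_0$ is induced by the projection of $\mathcal B^{\otimes3}$ onto its term of degree zero, which is $R_V(S_0)$. Lemma \ref{lem:chain} gives a commutative diagram
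\[\begin{CD}
\mathbb H^2(C;\mathcal B^{\otimes3})@>>>H^2(C;R_V(S_0))\\
@VVV @VV{\epsilon^{\otimes3}}V\\
\mathbb H^2(C;\mathcal A^{\otimes3})@>>>H^2(C;\Z_p).
\end{CD}\]
The cohomology of $\mathcal A$ is a free $\Z_p$-module concentrated in degree one. So the cohomology of $\mathcal A^{\otimes3}$ is concentrated in degree three, and $\mathbb H^2(C;\mathcal A^{\otimes3})=0$. Since $\delta(X_0)$ is the restriction of $\delta(X)$, we conclude that
\begin{equation}\label{eq:zero}
\epsilon^{\otimes3}\delta(X_0)=0.
\end{equation}

On the other hand, $(X_0)_{hG}\simeq BS$, and on $BS$ the maps $f$ and $f'$ are induced by the representations $V$ and $V'$. By Lemma \ref{lem:ad}(1), the group $\mathbb T=\Aut(V_{S_0})$ is a torus, and it commutes with the action of all of $S$ on $V$. The resulting homomorphism $\mathbb T\times S\to U(n)$ shows that the equivalence $B\mathbb T^\wedge_p\to Y_V(G/S_0)$ is $C$-equivariant, with $C$ acting trivially on the source.

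Maps $BS\to\BU$ that restrict to $V$ on $BS_0$ are homotopy fixed points of $C$ on $Y_V(G/S_0)$. They therefore correspond to maps $BC\to B\mathbb T^\wedge_p$. The representation $V$ corresponds to the constant map. The representation $V'$ corresponds to the homomorphism $C\to\mathbb T$ that acts by $\omega$ on $\ft^{\boxtimes3}$ and trivially on its complement. The primary difference of two maps into $B\mathbb T^\wedge_p=K(R_V(S_0),2)$ is the difference of the cohomology classes they represent. Hence
\[\delta(X_0)=\pm\,c_1(\omega)\otimes\ft^{\boxtimes3}\in H^2(C;\Z_p)\otimes R_V(S_0).\]
By \eqref{eq:eps}, $\epsilon^{\otimes3}\delta(X_0)=\pm c_1(\omega)$. This class is nonzero in $H^2(C;\Z_p)\cong\Z/p$, which contradicts \eqref{eq:zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonsurj}]
Suppose first that $p$ is odd. An elementary abelian subgroup of $\hat S$ either lies in $\hat T$, which has rank $p-1$, or meets $\hat T$ inside $C_{\hat T}(\sigma)=\langle z\rangle$. So $\rk_p(\hat K)=p-1$ and $\rk_p(G)\le3(p-1)$. Proposition \ref{prop:both} shows that $\phi_{G,p}$ is not surjective.

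Now let $p=2$, so that $n=27$. The group $\hat K=PGL_2(17)$ is a subgroup of $PSL_2(17^2)$. Let $\tilde K$ be its preimage in $SL_2(17^2)$. Then $\tilde K$ has a unique involution and its Sylow subgroups of odd order are cyclic, so it has rank one.

The preimage $\tilde G$ of $G$ in $\tilde K^3$ has rank three, and it is a central extension of $G$ by $(\Z/2)^3$. By Proposition \ref{prop:both} and Lemma \ref{lem:inf}, the inflation of one of $V$ and $V'$ is not in the image of $\phi_{\tilde G,2}$. Hence neither $\phi_{\tilde G,2}$ nor $\psi_{\tilde G}$ is surjective.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bk} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{bhr} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, London Math. Soc. Lecture Note Ser. 407, Cambridge Univ. Press, 2013.

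\bibitem{ccm} J. Cantarero, N. Castellana and L. Morales, \emph{Vector bundles over classifying spaces of $p$-local finite groups and Benson--Carlson duality}, arXiv:1701.08309.

\bibitem{dz} W. G. Dwyer and A. Zabrodsky, \emph{Maps between classifying spaces}, Algebraic topology (Barcelona, 1986), Lecture Notes in Math. 1298, Springer, 1987, 106--119.

\bibitem{go} D. Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, 1980.

\bibitem{gr} J. Grodal, \emph{Higher limits via subgroup complexes}, Ann. of Math. 155 (2002), 405--457.

\bibitem{hpb} T. L. Hughes, E. Prodan and B. A. Bernevig, \emph{Inversion-symmetric topological insulators}, Phys. Rev. B 83 (2011), 245132.

\bibitem{hu} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{is} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem{jmo1} S. Jackowski, J. McClure and B. Oliver, \emph{Homotopy classification of self-maps of $BG$ via $G$-actions I, II}, Ann. of Math. 135 (1992), 183--270.

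\bibitem{jmo2} S. Jackowski, J. McClure and B. Oliver, \emph{Homotopy theory of classifying spaces of compact Lie groups}, Algebraic topology and its applications, MSRI Publ. 27, Springer, 1994, 81--123.

\bibitem{jmo3} S. Jackowski, J. McClure and B. Oliver, \emph{Maps between classifying spaces revisited}, The \v Cech centennial, Contemp. Math. 181, Amer. Math. Soc., 1995, 263--298.

\bibitem{jo} S. Jackowski and B. Oliver, \emph{Vector bundles over classifying spaces of compact Lie groups}, Acta Math. 176 (1996), 109--143.

\bibitem{j} M. A. Jackson, \emph{A quotient of the set $[BG,BU(n)]$ for a finite group $G$ of small rank}, J. Pure Appl. Algebra 188 (2004), 161--174.

\bibitem{sah} C.-H. Sah, \emph{Cohomology of split group extensions II}, J. Algebra 45 (1977), 17--68.

\bibitem{sam} B. Sambale, \emph{Fusion invariant characters of $p$-groups}, arXiv:2401.15706.

\bibitem{tzmv} A. M. Turner, Y. Zhang, R. S. K. Mong and A. Vishwanath, \emph{Quantized response and topology of magnetic insulators with inversion symmetry}, Phys. Rev. B 85 (2012), 165120.

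\bibitem{w} Z. Wojtkowiak, \emph{On maps from $\mathrm{holim}\,F$ to $Z$}, Algebraic topology (Barcelona, 1986), Lecture Notes in Math. 1298, Springer, 1987, 227--236.
\end{thebibliography}
\end{document}
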